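# A short proof of Uehara's trichotomy for autoequivalences of surfaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Uehara proved that the Fourier–Mukai support dimension of a smooth complex projective surface is 4, 3 or 2, according as the surface has numerically trivial canonical class, is otherwise minimal elliptic, or is neither. We give a short proof. The upper bounds follow from the Künneth components of one identity in cohomology. The lower bounds follow by pushing two explicit kernels down étale covers.

## 1. Introduction

We work over $\mathbb C$. Let $S$ be a smooth projective surface with canonical divisor $K$, and put $D(S)=D^b(\operatorname{Coh}S)$. Every exact autoequivalence of $D(S)$ has the form
$$\Phi^P=Rp_{2*}(P\otimes^L p_1^*(-))$$
for a *kernel* $P\in D(S\times S)$. The *Fourier–Mukai support dimension* $N_S$ is the largest dimension of an irreducible component of $\operatorname{Supp}P$ that dominates the first factor, as $\Phi^P$ ranges over all autoequivalences.

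A *minimal elliptic fibration* is a morphism from $S$ onto a smooth curve whose general fibre is a smooth connected curve of genus one and whose fibres contain no $(-1)$-curve.

**Theorem** (Uehara [Ue, Theorems 1.1 and 5.3]).

1. $N_S=4$ if and only if $K\equiv0$.
2. $N_S=3$ if and only if $K\not\equiv0$ and $S$ has a minimal elliptic fibration.
3. $N_S=2$ if and only if $K\not\equiv0$ and $S$ has no minimal elliptic fibration.

We deduce this from two propositions.

**Proposition A.** *Suppose $K\not\equiv0$, and let $P$ be the kernel of an autoequivalence. Then $\dim\operatorname{Supp}P\le3$. If equality holds, then $S$ has a minimal elliptic fibration.*

**Proposition B.**

(a) *If $K\equiv0$, some autoequivalence has a kernel with support $S\times S$.*

(b) *If $S\to C$ is a minimal elliptic fibration, some autoequivalence has a kernel with support $S\times_CS$.*

*Proof of the Theorem.* If $K\equiv0$, then $N_S=4$ by B(a). Suppose $K\not\equiv0$. If there is a minimal elliptic fibration, then $N_S=3$ by A and B(b), since $S\times_CS$ is flat of relative dimension one over $S$. If there is none, then $N_S\le2$ by A, and the identity functor gives equality. These three cases are exclusive and exhaustive, so the converses follow. ∎

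### Previous work

The only earlier proof I know is Uehara's, which builds on Bridgeland–Maciocia [BM1] and Kawamata [Ka]. Later work such as [HK] quotes the theorem from [Ue].

For the upper bounds, Uehara proves a series of dimension estimates [Ue, §3]. They use Kodaira's lemma and the derived invariance of nefness, and show that $N_S=3$ forces $K$ or $-K$ to be nef of numerical dimension one. If $K$ is nef, the fibration comes from abundance for surfaces. If $-K$ is nef, it comes from a $K$-negative rational curve and the Hodge index theorem.

For the lower bounds, he treats K3, abelian, Enriques, bielliptic and elliptic surfaces separately. This uses the descent theorem of [BM2], the structure of bielliptic surfaces, and Bridgeland's theory of relative moduli spaces of stable sheaves [Br1].

### What is new

The contribution is the proof, which simplifies both halves.

* Proposition A has a direct proof with no case distinction. It uses no nefness, abundance, rational curves, Hodge index theorem or classification.
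* Both parts of Proposition B come from one construction: pass to an étale cover with trivial canonical bundle, write down a kernel, and push it down. This includes multiple fibres. It needs no stability or moduli spaces of stable sheaves, and no separate treatment of Enriques or bielliptic surfaces.

No result of [Ue] or [Br1] is used, and the descent we need is proved here. Borrowed ideas are credited where they occur. Uehara's separate theorem on generators for type $A$ configurations of $(-2)$-curves is not our subject.

### Standard facts used

Besides Serre duality, Riemann–Roch and étale descent of sheaves, we use four standard facts. They also underlie the earlier proof, directly or through the results it quotes.

**(F1)** The kernel $P$ of an autoequivalence exists and is unique up to isomorphism [Or]. Since equivalences commute with Serre functors, it follows that $P\otimes p_1^*\omega_S\cong P\otimes p_2^*\omega_S$.

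**(F2)** Let $X$ be a smooth quasi-projective surface. Call a coherent sheaf $Q$ on $X\times X$ an *orthonormal family on $X$* if it is flat over the first factor and the sheaves $Q_a=Q|_{\{a\}\times X}$ satisfy
$$Q_a\otimes\omega_X\cong Q_a,\qquad \operatorname{Hom}(Q_a,Q_a)=\mathbb C,\qquad \operatorname{Ext}^*(Q_a,Q_b)=0\quad(a\ne b).$$
If $X$ is projective, an orthonormal family is the kernel of an autoequivalence. This is the criterion of Bondal–Orlov and Bridgeland [Br2, Theorems 5.1 and 5.4].

**(F3)** For an abelian variety $X$, the normalized Poincaré bundle $\mathcal P$ on $\widehat X\times X$ defines an equivalence $\Psi:D(\widehat X)\to D(X)$. For a translation $t_a$ and a group automorphism $h$ of $X$,
$$t_a^*\Psi(L)\cong\Psi(L\otimes\mathcal P_a),\qquad h^*\Psi(L)\cong\Psi(\widehat h_*L).$$
Also $H^*(\widehat X,\mathcal P_a)=0$ for $a\neq0$. See [Mu1, §§2–3].

**(F4)** The following facts about surfaces are needed only for Proposition B.

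* (i) If $K\equiv0$, then $\omega_S$ has finite order. A smooth projective surface with trivial canonical bundle is K3 or abelian [Be, Chapters VI and VIII].
* (ii) If a projective morphism from a smooth surface onto a smooth curve has connected fibres, then $H^0(\mathcal O_F)=\mathbb C$ for every fibre $F$ [BHPV, §III.11].
* (iii) If $\pi:S\to C$ is a minimal elliptic fibration with multiple fibres $m_iF_i$, then $\omega_S\cong\pi^*M\otimes\mathcal O_S(\sum(m_i-1)F_i)$ for a line bundle $M$ on $C$ [BHPV, §V.12].

## 2. Proof of Proposition A

Write $K$ also for its class in $H^2(S,\mathbb Q)$, which is nonzero by assumption. Put
$$\delta=K\otimes1-1\otimes K\in H^2(S\times S,\mathbb Q).$$

**Step 1: the identity.** Every irreducible closed subvariety $Z\subset\operatorname{Supp}P$ satisfies
$$[Z]\cdot\delta=0.\tag{1}$$
Indeed, choose a cohomology sheaf $\mathcal H$ of $P$ whose support contains $Z$. Then $\mathcal G=\mathcal H\otimes\mathcal O_Z$ has support exactly $Z$. Hence $\operatorname{ch}(\mathcal G)$ is $r[Z]$ plus terms of higher degree, with $r>0$ [Fu, Example 18.3.11]. By (F1), $\mathcal G\otimes p_1^*\omega_S\cong\mathcal G\otimes p_2^*\omega_S$, so $\operatorname{ch}(\mathcal G)(e^\delta-1)=0$. The term of lowest degree gives (1).

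The slices $\{x\}\times S$ and $S\times\{z\}$ violate (1): their products with $\delta$ are $-[\mathrm{pt}]\otimes K$ and $K\otimes[\mathrm{pt}]$. So **$\operatorname{Supp}P$ contains no slice**. In particular, $\dim\operatorname{Supp}P\le3$.

**Step 2: its Künneth components.** Suppose that $\operatorname{Supp}P$ contains a prime divisor $W$. Since $W$ contains no slice, it cuts out an effective divisor $W_x$ on each $\{x\}\times S$. Write
$$[W]=\alpha\otimes1+\xi+1\otimes\beta,\qquad \alpha,\beta\in H^2(S,\mathbb Q),\quad \xi\in H^1\otimes H^1.$$
Every $W_x$ has class $\beta$. Some $W_x$ is nonempty, so $\beta\ne0$. The components of $[W]\cdot\delta=0$ in $H^2\otimes H^2$ and $H^0\otimes H^4$ are
$$K\otimes\beta=\alpha\otimes K,\qquad \beta\cdot K=0.$$
The first equation gives $\beta=\lambda K$ with $\lambda\in\mathbb Q^\times$. The second then gives $\beta^2=0$.

**Step 3: the fibration.** Choose a finite surjective morphism $g:S\to\mathbb P^2$. For $t$ outside its branch locus, put
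$$D_t=\sum_{g(x)=t}W_x .$$
This is the restriction of the divisor $(g\times1)_*W$ to $\{t\}\times S$. Since $\operatorname{Pic}(\mathbb P^2\times S)=\mathbb Z\oplus\operatorname{Pic}S$, all the $D_t$ lie in one linear system $|D|$.

This system has no base points. For $z\in S$, the closed set $\{x:(x,z)\in W\}$ is not all of $S$, because $W$ contains no slice. A general $t$ lies outside its image under $g$, and then $z\notin D_t$.

By Step 2, the class $[D]=(\deg g)\lambda K$ is nonzero and $D^2=0$. Thus $|D|$ maps $S$ onto a curve. Let $\pi:S\to C$ be the Stein factorization. Every curve $E$ in a fibre has $D\cdot E=0$, and therefore $K\cdot E=0$. By adjunction, the general fibre has genus one and no fibre contains a $(-1)$-curve. ∎

Identity (1) is a cohomological form of Kawamata's comparison of the two canonical bundles on the support [Ka, proof of Theorem 2.3]. In Step 3, the map to $\mathbb P^2$ replaces the rational curve that Uehara uses to obtain linear equivalence.

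**Remark.** With $\mathbb P^n$ in place of $\mathbb P^2$, the same proof applies to a smooth projective $n$-fold with $K\not\equiv0$. If the support of a kernel has dimension $2n-1$, then $K$ is numerically a nonzero multiple of the fibre of a fibration over a curve. This sharpens [Ue, Corollary 3.7(ii)], which says that $K$ or $-K$ is nef of numerical dimension one.

## 3. Proof of Proposition B

### Two kernels and a descent lemma

The first kernel is Mukai's reflection [Mu2] for K3 surfaces. For genus one fibrations it appears in [BK] and [HLS]. One computation covers both cases.

**Lemma 1.** *Let $X$ be a smooth quasi-projective surface with $\omega_X\cong\mathcal O_X$. Let $f:X\to B$ be either the map from a K3 surface to a point, or a projective morphism with connected fibres onto a smooth curve. Then the ideal sheaf $Q$ of the diagonal in $X\times_BX$ is an orthonormal family on $X$.*

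*Proof.* Both $X\times_BX$ and the diagonal are flat over the first factor. Hence so is $Q$, and $Q_a$ is the ideal $I_a\subset\mathcal O_F$ of the point $a$ in its fibre $F$. Sheaves on different fibres have no Ext groups between them, so let $a,b\in F$.

Put $d=\dim F\geq1$. We have $\omega_F\cong\mathcal O_F$ and $H^0(\mathcal O_F)=\mathbb C$; for $d=1$ these follow from adjunction and (F4)(ii). Since constants surject onto $\mathcal O_F/I_a$, we have $H^d(I_a)\cong H^d(\mathcal O_F)$. Serre duality on $F$ gives
$$\operatorname{Hom}(I_a,\mathcal O_F)\cong H^d(I_a)^\vee\cong H^d(\mathcal O_F)^\vee\cong\mathbb C .$$
So every map $I_a\to I_b\subset\mathcal O_F$ is a multiple of the inclusion $I_a\subset\mathcal O_F$. Therefore $\operatorname{Hom}(I_a,I_b)$ is $\mathbb C$ if $a=b$ and is zero otherwise.

Let $a\ne b$. The sheaves have projective support, so we may apply Serre duality and Riemann–Roch on a smooth compactification of $X$. Duality gives $\operatorname{Ext}^2_X(I_a,I_b)\cong\operatorname{Hom}(I_b,I_a)^\vee=0$. The Euler characteristic $\chi(I_a,I_b)$ is $\chi(\mathcal O_X)-2=0$ in the K3 case and $-F^2=0$ in the other case. Hence $\operatorname{Ext}^1_X(I_a,I_b)=0$ as well. ∎

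The second kernel is an equivariant version of the one in [Ue, Proposition 4.6]. A *$G$-family* on $X$ will mean an orthonormal family that is linearized for the diagonal action of a group $G$ on $X\times X$.

**Lemma 2.** *If a finite cyclic group $G$ acts on an abelian surface $X$, not necessarily fixing the origin, then there is a $G$-family on $X$ that is a nonzero vector bundle.*

*Proof.* Let $n=|G|$. A generator acts by $a\mapsto h(a)+a_0$, where $h$ is a group automorphism with $h^n=1$. Choose an ample line bundle $L$ on $\widehat X$ with $\widehat h_*L\cong L$, for instance the tensor product of the orbit of any ample line bundle. Then $E=\Psi(L)$ is a nonzero vector bundle, because each ample bundle $L\otimes\mathcal P_a$ has sections and no higher cohomology.

By (F3), $\operatorname{End}E=\mathbb C$ and there is an isomorphism $h^*E\to E$. Its $n$-fold composite is a nonzero scalar, which we make equal to $1$ by rescaling. This linearizes $E$ for the action of $G$ through $h$.

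Let $Q$ be the pullback of $E$ under $(a,b)\mapsto b-a$. This map intertwines the diagonal action with the action through $h$, so $Q$ is linearized. Finally, $Q_a=t_{-a}^*E\cong\Psi(L\otimes\mathcal P_{-a})$, so
$$\operatorname{Ext}^i(Q_a,Q_b)\cong H^i(\widehat X,\mathcal P_{a-b}).$$
By (F3), $Q$ is orthonormal. ∎

The next construction is that of [BM2, §4]. For families of sheaves the verification is immediate and does not need projectivity.

**Lemma 3.** *Let a finite group $G$ act freely on a smooth quasi-projective surface $X$, with quotient $p:X\to U$. Every $G$-family $Q$ on $X$ gives an orthonormal family $P$ on $U$ with*
$$(p\times1)^*P\cong(1\times p)_*Q,\qquad P_{p(a)}\cong p_*Q_a .$$

*Proof.* The sheaf $(1\times p)_*Q$ on $X\times U$ is flat over $X$ and is linearized for the action of $G$ on the first factor. It therefore descends to a sheaf $P$ on $U\times U$, flat over the first factor, with the stated fibres.

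The linearization gives $g^*Q_{ga}\cong Q_a$, so $p^*p_*Q_a\cong\bigoplus_{g\in G}Q_{ga}$. By adjunction,
$$\operatorname{Ext}^i_U(p_*Q_a,p_*Q_b)\cong\bigoplus_{g\in G}\operatorname{Ext}^i_X(Q_{ga},Q_b).$$
This vanishes if $p(a)\ne p(b)$. It equals $\mathbb C$ if $a=b$ and $i=0$, because the action is free. Lastly, $p_*Q_a\otimes\omega_U\cong p_*(Q_a\otimes\omega_X)\cong p_*Q_a$. ∎

### Proof of B(a)

By (F4)(i), $\omega_S$ has finite order. It defines a connected cyclic étale cover $p:X\to S=X/G$ with $\omega_X$ trivial, and $X$ is K3 or abelian.

In either case $X$ has a $G$-family with support $X\times X$. For a K3 surface, take the ideal of the diagonal with its natural linearization (Lemma 1). For an abelian surface, use Lemma 2. Lemma 3 gives an orthonormal family on $S$ with support $S\times S$, and (F2) finishes the proof. ∎

### Proof of B(b)

We make the same construction locally over the base of $\pi:S\to C$.

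**Local construction.** Let $c\in C$, and write its fibre as $mF_0$, where $m\ge1$ is the multiplicity. Choose an affine neighbourhood $V=V_c$ of $c$ such that:

* no fibre over $V\setminus\{c\}$ is multiple;
* the line bundle $M$ of (F4)(iii) is trivial on $V$;
* some $t\in\mathcal O(V)$ has divisor $c$.

Put $U=U_c=\pi^{-1}(V)$. Let $B\to V$ be the cyclic cover $s^m=t$, and let $X$ be the normalization of $U\times_VB$. The group $G=\mu_m$ acts on $B$ and on $X$.

Locally on $U$ we have $t=uy^m$, where $u$ is a unit and $y$ is an equation of $F_0$. There $X$ is given by $w^m=u$, with $w=s/y$. So $G$ acts freely on $X$ with quotient $p:X\to U$, and $p^*F_0=\operatorname{div}(s)$. By (F4)(iii),
$$\omega_X\cong p^*\omega_U\cong\mathcal O_X((m-1)p^*F_0)\cong\mathcal O_X.$$
The general fibre of the projective morphism $X\to B$ is a fibre of $\pi$. By Stein factorization, all its fibres are connected.

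By Lemma 1, the ideal $Q$ of the diagonal in $X\times_BX$, with its natural linearization, is a $G$-family. Lemma 3 gives an orthonormal family $P^c$ on $U$ with support $U\times_VU=U\times_CS$. This set is closed in $U\times S$, so we regard $P^c$ as a coherent sheaf on $U\times S$.

**Gluing.** Let $\mathcal I$ be the ideal of the diagonal in $S\times_CS$. Let $C^\circ\subset C$ be the open set over which the fibres are not multiple.

Over $V\cap C^\circ$, the map $B\to V$ is étale, so $X=U\times_VB$ there. Hence $1\times p$ identifies $X\times_BX$ equivariantly with $X\times_VU$ over this set, and takes the diagonal to the graph of $p$. It therefore identifies $(1\times p)_*Q$ with $(p\times1)^*\mathcal I$ as linearized sheaves. Descending, we obtain an isomorphism $P^c\cong\mathcal I$ over $V_c\cap C^\circ$.

For $c\ne c'$ we have $V_c\cap V_{c'}\subset C^\circ$. On overlaps, then, all the $P^c$ are identified with the single sheaf $\mathcal I$, and the cocycle condition is automatic. They glue to a sheaf $P$ on $S\times S$, flat over the first factor, with support $S\times_CS$.

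If $\pi(x)\ne\pi(x')$, then $P_x$ and $P_{x'}$ have disjoint supports. If $\pi(x)=\pi(x')=c$, both are supported in $U_c$, where the conditions of (F2) have been checked. Thus $P$ is orthonormal, and (F2) shows that it is the kernel of an autoequivalence. ∎

This completes the proof of the Theorem.
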